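\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\large\textbf{A SHORT PROOF OF THE JOINT LIMIT LAW FOR \\ COKERNELS OF RANDOM $p$-ADIC MATRICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15mm}

\begin{abstract}
We give a short, self-contained proof of Lee's theorem that the cokernels of $P_1(A), \dots, P_l(A)$ are asymptotically independent and Cohen--Lenstra distributed. Here $A$ is a Haar-random $n \times n$ matrix over $\Z_p$, and the $P_j$ are monic with distinct irreducible reductions modulo $p$. The proof conditions on most of the columns of $A$ and observes that the other columns become Haar-random relations in a free module over $\Z_p[t]/(P_1 \cdots P_l)$. It needs neither block elimination nor the moment method. The same argument treats polynomials with equal reductions, and it gives the asymptotic independence of $\cok(A)$ and $\cok(A+B_n)$ under the optimal condition on $B_n$.
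\end{abstract}

%---------------------------------------------------------------
\section{Introduction} \label{Sec1}

Fix a prime $p$. A theorem of Friedman and Washington \cite{FW89} says that the cokernel of a large Haar-random matrix over $\Z_p$ follows the distribution introduced by Cohen and Lenstra \cite{CL84} for class groups: every finite abelian $p$-group $H$ satisfies
\begin{equation} \label{eq1a}
\lim_{n \rightarrow \infty} \underset{A \in \M_{n}(\Z_p)}{\Prob} (\cok (A) \cong H) = \frac{1}{| \Aut(H) |} \prod_{i=1}^{\infty}(1-p^{-i}).
\end{equation}

For a polynomial $P \in \Z_p[t]$, the group $\cok(P(A))$ is a module over $\Z_p[t]/(P)$ on which $t$ acts as $A$. Cheong and Huang \cite{CH21} conjectured an extension of (\ref{eq1a}) to several polynomials of the same matrix. Cheong and Kaplan \cite{CK22} put the conjecture in the following form and proved it in degree at most $2$. Lee \cite{Lee22a} proved it in general.

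\begin{theorem} \label{thm11}
(\cite[Theorem 2.1]{Lee22a}; Theorem \ref{main1} below) Suppose that $P_1, \dots, P_l \in \Z_p[t]$ are monic and reduce modulo $p$ to distinct irreducible polynomials. Put $R_j := \Z_p[t]/(P_j)$ and $q_j := p^{\deg P_j}$. For any finite $R_j$-modules $H_j$,
\begin{equation} \label{eq1b}
\lim_{n \rightarrow \infty} \underset{A \in \M_{n}(\Z_p)}{\Prob} \begin{pmatrix}
\cok(P_j(A)) \cong H_j \\
\text{for } 1 \leq j \leq l
\end{pmatrix}
= \prod_{j=1}^{l} \left( \frac{1}{| \Aut_{R_j}(H_j) |} \prod_{i=1}^{\infty}(1-q_j^{-i}) \right).
\end{equation}
\end{theorem}

We know of three earlier proofs. To describe them, write $P := P_1 \cdots P_l$, $d := \deg P$ and $R := \Z_p[t]/(P)$. All three use the isomorphism $\cok(P(A)) \cong \cok_R(A-tI)$.

\begin{itemize}
\item Lee \cite{Lee22a} reduces $A-tI$ to a smaller Haar-random matrix over $R$. This takes $d$ rounds of conjugation and block elimination on matrix polynomials, and the joint law of their coefficients has to be followed through each round.

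\item Cheong and Yu \cite{CY23} compute the moments of $\cok(P(A))$, following Wood \cite{Woo19}. For Haar measure this computation is short, but the passage from moments to probabilities rests on the work of Sawin and Wood \cite{SW22} on the moment problem. Shen and Van Peski \cite[Section 5]{SVP26} also use moments to compare $A-tI$ with a Haar-random matrix.

\item Cheong and Huang \cite{CH23}, extending \cite{CK22, CLS22}, find the law of $\cok(P(A))$ given $A$ modulo $p$ by means of a noncommutative Weierstrass preparation theorem. This reduces Theorem \ref{thm11} to its analogue over $\F_p$.
\end{itemize}

Our proof, given in Section \ref{Sec2}, consists of a single conditioning step. Let $N$ be the quotient of $R^n$ by the first $n-m$ columns of $A-tI$. If $m$ and $n-dm$ are large, two union bounds over $\F_p$ show that, with high probability, $N$ is free of rank $m$ and \emph{the subgroup $\Z_p^n$ of $R^n$ already surjects onto $N$}. Each of the last $m$ columns ranges only over a coset of $\Z_p^n$, but this is then enough to make it Haar-random in $N$. Hence $\cok(P(A))$ is conditionally the cokernel of a Haar-random $m \times m$ matrix over $R$, whose law is a direct count. Every step is proved below from basic commutative algebra, and the argument gives (\ref{eq1b}) with error $O(p^{-n/(d+1)})$.

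The aim of reaching a smaller Haar-random matrix over $R$ is taken from Lee, as is the use of $A-tI$ (see also \cite[Lemma 3.2]{CK22}). Our Lemma \ref{lem2b}(2) is the counterpart of the rank conditions in his elimination. Exposing columns in stages is a standard device (see \cite{Map13}), and so is viewing a Haar-random column as a Haar-random relation (see \cite{Lvo26}). The two conditions in Lemma \ref{lem2b} are versions of the Hautus and Kalman tests of linear control theory; see \cite{HJL16} for related counts over finite fields. What we add is the surjectivity of $\Z_p^n \rightarrow N$, which removes the need for elimination.

The comparison works for every monic $P$. In Section \ref{Sec3} we use this to prove \cite[Conjecture 3.3]{Lee22a}, in which some of the polynomials agree modulo $p$. In Section \ref{Sec4} we apply the same conditioning step to the ring $\Z_p \times \Z_p$ and recover the second main theorem of \cite{Lee22a} in its sharp form. A bar denotes reduction modulo $p$.

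\begin{theorem} \label{thm12}
(Theorem \ref{main2}) If $B_n \in \M_n(\Z_p)$ and $\rank \overline{B_n} \rightarrow \infty$, then $\cok(A)$ and $\cok(A+B_n)$ are asymptotically independent for a Haar-random $A \in \M_n(\Z_p)$, and each has the limit law (\ref{eq1a}).
\end{theorem}

The hypothesis in \cite[Theorem 4.1]{Lee22a} is $\rank \overline{B_n} - \log_p n \rightarrow \infty$. Lee later removed the logarithm using mixed moments \cite[Theorem 1.6]{Lee22b}, and the resulting condition is necessary by \cite[Proposition 4.5]{Lee22a}.

Our method relies on the translation invariance of Haar measure. It does not reprove the results for other entry distributions in \cite{CY23, Lee22b}, or the formulas for a fixed residue in \cite{CH23}.

%---------------------------------------------------------------
\section{Joint distribution for polynomials with distinct reductions} \label{Sec2}

This section contains the whole proof of the main theorem.

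\begin{theorem} \label{main1}
The formula (\ref{eq1b}) holds for all monic $P_1, \dots, P_l \in \Z_p[t]$ with distinct irreducible reductions modulo $p$ and all finite $R_j$-modules $H_j$.
\end{theorem}

%---------------------------------------------------------------
\subsection{Three lemmas} \label{Sub21}

For $X \in \M_m(R)$, write $\cok_R(X) := R^m/XR^m$. Call two random $R$-modules \emph{$\varepsilon$-close} if, for every measurable property of the isomorphism class, their probabilities of having that property differ by at most $\varepsilon$. (Each property used below depends only on the matrix modulo a fixed power of $p$.) The first lemma is the conditioning step.

\begin{lemma} \label{lem2a}
Let $R$ be a commutative $\Z_p$-algebra which is free of finite rank over $\Z_p$. Fix $0<m<n$ and $T \in \M_n(R)$. Let $A \in \M_n(\Z_p)$ be Haar-random, and let $N$ be the quotient of $R^n$ by the $R$-span of the first $n-m$ columns of $A+T$. Suppose that, with probability at least $1-\varepsilon$, both of the following hold:
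\begin{itemize}
\item[(F)] $N \cong R^m$ as an $R$-module;
\item[(S)] the composite map $\Z_p^n \rightarrow R^n \rightarrow N$ is surjective.
\end{itemize}
Then $\cok_R(A+T)$ is $\varepsilon$-close to $\cok_R(X)$, where $X \in \M_m(R)$ is Haar-random.
\end{lemma}

\begin{proof}
Condition on the first $n-m$ columns of $A$. They determine $N$ and decide whether (F) and (S) hold; suppose that both do. The last $m$ columns of $A$ are still independent and Haar-random in $\Z_p^n$. Continuous surjective homomorphisms and translations carry Haar measure to Haar measure. So by (S), the last $m$ columns of $A+T$ have independent Haar-random images in $N \cong R^m$. The quotient of $N$ by the $R$-span of these images is $\cok_R(A+T)$, whose conditional law is therefore exactly the law of $\cok_R(X)$. The other values of the first $n-m$ columns have total probability at most $\varepsilon$.
\end{proof}

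The next lemma will give (F) and (S). From now on $E := \begin{pmatrix} O & I_m \end{pmatrix}$ is the $m \times n$ matrix which selects the last $m$ coordinates.

\begin{lemma} \label{lem2b}
Let $0<m<n$, and let $A \in \M_n(\F_p)$ be uniformly random.
\begin{enumerate}
\item[(1)] Let $\F_q = \F_p[\theta]$ be a finite field. The first $n-m$ columns of $A - \theta I$ are linearly dependent over $\F_q$ with probability at most $q^{-m}$.
\item[(2)] Let $d \geq 1$. The $dm$ rows of $E, EA, \dots, EA^{d-1}$ are linearly dependent with probability at most $p^{dm-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A dependence is a nonzero $v \in \F_q^n$ with $Ev=0$ and $Av = \theta v$. The second equation shows that the $\F_p$-span of the coordinates of $v$ is stable under multiplication by $\theta$. This span is thus a nonzero ideal of $\F_q$, so it equals $\F_q$. For a fixed $v$ whose coordinates span $\F_q$, the vector $Av$ is uniform in $\F_q^n$ and equals $\theta v$ with probability $q^{-n}$. Only $q^{n-m}$ vectors satisfy $Ev=0$, and the union bound gives the claim.

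(2) List the rows as $w_1, \dots, w_{dm}$, so that $w_1, \dots, w_m$ are the rows of $E$ and $w_{i+m} = w_iA$. For $m \leq k < dm$, condition on linearly independent values of $w_1, \dots, w_k$. This prescribes $w_iA$ for $i \leq k-m$ and imposes nothing else on $A$. Since $w_{k-m+1}$ is outside the span of those $w_i$, the vector $w_{k+1} = w_{k-m+1}A$ is conditionally uniform. It lies in the span of $w_1, \dots, w_k$ with probability $p^{k-n}$. The sum of these probabilities over $k$ is at most $p^{dm-n}$.
\end{proof}

The last lemma is the count of Friedman and Washington \cite{FW89} (see also \cite[Proposition 2.1]{CH21}). We include the standard proof.

\begin{lemma} \label{lem2c}
Let $R$ be a complete discrete valuation ring with maximal ideal $\mathfrak{m}$ and residue field $\F_q$. Let $H$ be a finite $R$-module and $m \geq r := \dim_{\F_q} H/\mathfrak{m}H$. Then
$$
\underset{X \in \M_m(R)}{\Prob}(\cok_R(X) \cong H) = \frac{c(m,r)\, c(m,m)}{|\Aut_R(H)|}, \quad \text{where } c(m,s) := \prod_{i=m-s+1}^{m} (1-q^{-i}).
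$$
\end{lemma}

\begin{proof}
The number $c(m,s)$ is the probability that $m$ independent uniform vectors span $\F_q^s$. By Nakayama's lemma there are $|H|^m c(m,r)$ surjections $R^m \rightarrow H$, and hence $|H|^m c(m,r)/|\Aut_R(H)|$ submodules $L \subset R^m$ with $R^m/L \cong H$. Each such $L$ is free of rank $m$. The columns of $X$ all lie in $L$ with probability $|H|^{-m}$. Given this, they are independent and Haar-random in $L$, so they generate $L$ with probability $c(m,m)$.
\end{proof}

%---------------------------------------------------------------
\subsection{Proof of Theorem \ref{main1}} \label{Sub22}

We first check (F) and (S) for the matrix $A-tI$.

\begin{proposition} \label{prop2d}
Let $P \in \Z_p[t]$ be monic of degree $d \geq 1$, let $l$ be the number of distinct monic irreducible factors of $\overline{P}$, and put $R := \Z_p[t]/(P)$. For $0<m<n$, let $A \in \M_n(\Z_p)$ and $X \in \M_m(R)$ be Haar-random. Then the $R$-modules $\cok(P(A))$ and $\cok_R(X)$ are $(lp^{-m} + p^{dm-n})$-close.
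\end{proposition}

\begin{proof}
The map $\sum_k t^k v_k \mapsto \sum_k A^k v_k$ identifies $\Z_p[t]^n/(A-tI)\Z_p[t]^n$ with $\Z_p^n$, on which $t$ acts as $A$. Reducing modulo $P$ gives $\cok_R(A-tI) \cong \cok(P(A))$. We apply Lemma \ref{lem2a} with $T=-tI$.

\medskip
\noindent \emph{Condition} (F). By Hensel's lemma, $R$ is a product of $l$ local rings. Their residue fields are $\F_p[\theta_j]$, where $\theta_j$ is the image of $t$. By Lemma \ref{lem2b}(1), outside an event of probability at most $lp^{-m}$, the first $n-m$ columns of $A-tI$ are linearly independent over all $l$ residue fields. They then extend to a basis over each local factor, so $N \cong R^m$.

\medskip
\noindent \emph{Condition} (S). By Lemma \ref{lem2b}(2), outside an event of probability at most $p^{dm-n}$, the map
$$
\Z_p^n \rightarrow (\Z_p^m)^d, \quad u \mapsto (Eu, EAu, \dots, EA^{d-1}u)
$$
is surjective modulo $p$, and hence surjective. We show that this implies (S). Write $\equiv$ for equality of images in $N$. By the definition of $N$,
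\begin{equation} \label{eq2a}
tx \equiv Ax \quad \text{for all } x \in \Z_p^n \text{ with } Ex=0.
\end{equation}
Given $v \in \Z_p^n$, choose $u \in \Z_p^n$ which maps to $(0, \dots, 0, Ev)$. Applying (\ref{eq2a}) to $u, Au, \dots, A^{d-2}u$ in turn gives $t^ku \equiv A^ku$ for $0 \leq k \leq d-1$. Applying it to $v - A^{d-1}u$ then gives
$$
tv \equiv Av + (t^d u - A^d u) \equiv Av + (P(t)u - P(A)u) = Av - P(A)u,
$$
since $P$ is monic and $P(t)=0$ in $R$. The right side lies in $\Z_p^n$. Thus the image of $\Z_p^n$ in $N$ is stable under $t$, so it is an $R$-submodule. It contains the images of the standard basis vectors, so it equals $N$.
\end{proof}

Now take $P := P_1 \cdots P_l$. Each $R_j$ is a complete discrete valuation ring with uniformizer $p$ and residue field $\F_{q_j}$. For $i \neq j$, the finitely generated $\Z_p$-module $\Z_p[t]/(P_i, P_j)$ vanishes modulo $p$, so it is zero. The Chinese remainder theorem gives $R = \prod_j R_j$, and a Haar-random $X \in \M_m(R)$ is a tuple of independent Haar-random matrices $X_j \in \M_m(R_j)$. Modulo $P_j$, the modules $\cok(P(A))$ and $\cok_R(X)$ become $\cok(P_j(A))$ and $\cok_{R_j}(X_j)$. For $n > d$, Proposition \ref{prop2d} with $m := \lfloor n/(d+1) \rfloor$ therefore yields
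$$
\left| \underset{A \in \M_{n}(\Z_p)}{\Prob} \begin{pmatrix}
\cok(P_j(A)) \cong H_j \\
\text{for } 1 \leq j \leq l
\end{pmatrix}
- \prod_{j=1}^{l} \underset{X_j \in \M_m(R_j)}{\Prob}(\cok_{R_j}(X_j) \cong H_j) \right| \leq (l+1)p^{-m}.
$$
By Lemma \ref{lem2c}, the product differs from the right side of (\ref{eq1b}) by $O(p^{-m})$, with a constant independent of $n$. Letting $n \rightarrow \infty$ proves Theorem \ref{main1}. \qed

%---------------------------------------------------------------
\section{Polynomials with equal reductions} \label{Sec3}

Proposition \ref{prop2d} does not require $\overline{P}$ to be squarefree, so it also proves \cite[Conjecture 3.3]{Lee22a}, together with the existence of the limits assumed there. We claim novelty only for the proof. The limit law of $\cok(P(A))$ for every monic $P$ is given in \cite[Theorem 1.3]{CY23}, and for linear polynomials the existence of the limits is \cite[Theorem 1.10]{JL23}.

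\begin{theorem} \label{thm31}
Let $Q_1, \dots, Q_l \in \F_p[t]$ be monic, irreducible and distinct. For $1 \leq i \leq l$ and $1 \leq j \leq k_i$, fix a monic lift $P_{ij} \in \Z_p[t]$ of $Q_i$ and a finite $\Z_p[t]/(P_{ij})$-module $H_{ij}$. For a Haar-random $A \in \M_n(\Z_p)$, let $\mathcal{E}_{i,n}$ be the event that $\cok(P_{ij}(A)) \cong H_{ij}$ for all $j$. Then each limit $\lambda_i := \lim_{n \rightarrow \infty} \Prob(\mathcal{E}_{i,n})$ exists, and
$$
\lim_{n \rightarrow \infty} \Prob(\mathcal{E}_{1,n} \cap \dots \cap \mathcal{E}_{l,n}) = \lambda_1 \cdots \lambda_l.
$$
\end{theorem}

\begin{proof}
Put $P := \prod_{i,j} P_{ij}$ and $d := \deg P$. As above, $R := \Z_p[t]/(P)$ is the product of the rings $S_i := \Z_p[t]/(\prod_j P_{ij})$. For a Haar-random $X \in \M_m(R)$, let $x_{i,m}$ be the probability that $\cok_R(X)/P_{ij}\cok_R(X) \cong H_{ij}$ for all $j$. This event depends only on the component of $X$ in $\M_m(S_i)$, so the $l$ events are independent. By Proposition \ref{prop2d}, both
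$$
\left| \Prob(\mathcal{E}_{i,n}) - x_{i,m} \right| \quad \text{and} \quad \left| \Prob(\mathcal{E}_{1,n} \cap \dots \cap \mathcal{E}_{l,n}) - x_{1,m} \cdots x_{l,m} \right|
$$
are at most $lp^{-m} + p^{dm-n}$. By the first bound, every limit point of $\Prob(\mathcal{E}_{i,n})$ is within $lp^{-m}$ of $x_{i,m}$, for every $m$. Hence $\lambda_i$ exists and $x_{i,m} \rightarrow \lambda_i$. Now let $n \rightarrow \infty$ and then $m \rightarrow \infty$ in the second bound.
\end{proof}

%---------------------------------------------------------------
\section{Independence under translation} \label{Sec4}

The pair $(A, A+B)$ is a single matrix over $\Z_p \times \Z_p$, so Lemma \ref{lem2a} applies to it as well.

\begin{theorem} \label{main2}
Suppose that the matrices $B_n \in \M_n(\Z_p)$ satisfy $\rank \overline{B_n} \rightarrow \infty$. For any finite abelian $p$-groups $H_1$ and $H_2$,
$$
\lim_{n \rightarrow \infty} \underset{A \in \M_{n}(\Z_p)}{\Prob}
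\begin{pmatrix}
\cok(A) \cong H_1 \text{ and} \\
\cok(A+B_n) \cong H_2
\end{pmatrix} = \prod_{j=1}^{2} \left( \frac{1}{| \Aut(H_j) |} \prod_{i=1}^{\infty}(1-p^{-i}) \right).
$$
\end{theorem}

\begin{proof}
Put $\rho := \rank \overline{B_n}$ and $m := \lfloor \rho/3 \rfloor$, and take $n$ large enough that $m>0$. We apply Lemma \ref{lem2a} with $R = \Z_p \times \Z_p$ and $T = (O, B_n)$. Let $A'$ and $B'$ consist of the first $n-m$ columns of $A$ and $B_n$. Let $L_1$ and $L_2$ be the column spans of $A'$ and $A'+B'$. Then $N = (\Z_p^n/L_1) \times (\Z_p^n/L_2)$, and $\Z_p^n$ maps to $N$ diagonally.

Both $\overline{A}$ and $\overline{A}+\overline{B_n}$ are uniform. By Lemma \ref{lem2b}(1) with $\theta=0$, condition (F) fails with probability at most $2p^{-m}$.

Condition (S) holds if $L_1+L_2 = \Z_p^n$. Otherwise, by Nakayama's lemma, some nonzero row vector $y \in \F_p^n$ satisfies $y\overline{B'} = 0$ and $y \overline{A'} = 0$. Since $\rank \overline{B'} \geq \rho-m$, the first equation has at most $p^{n-\rho+m}$ solutions. Each nonzero solution satisfies the second equation with probability $p^{-(n-m)}$. So (S) fails with probability at most $p^{2m-\rho} \leq p^{-m}$.

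Hence $(\cok(A), \cok(A+B_n))$ is $3p^{-m}$-close to $(\cok(X_1), \cok(X_2))$, where $X_1, X_2 \in \M_m(\Z_p)$ are independent and Haar-random. Since $m \rightarrow \infty$, Lemma \ref{lem2c} completes the proof.
\end{proof}

%---------------------------------------------------------------
\end{document}
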